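\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Dixmier's Fourth Problem for the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an element of the first Weyl algebra, and let $N(u)$ be the subalgebra on which $\ad u$ is locally nilpotent. In 1968 Dixmier asked whether the associated graded algebra of $N(u)$ is finitely generated. We show that it need not be: a counterexample is
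\[
u=(1-x^2)^3\partial^2+(2-3x)(1-x^2)^2\partial+(1-x)(1-x^2).
\]
We also establish what remains true for every $u$. The algebra $N(u)$ itself is finitely generated and Noetherian, and Dixmier's ideals $I_n$ satisfy a recursion $I_{n+e}=\fa I_n$ for large $n$, which corrects the recursion proposed in his fifth problem. The general results come from identifying $N(u)$ with the stabilizer of a lattice in a meromorphic connection of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $A:=\C\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the first Weyl algebra. For a fixed $u\in A\setminus\C$, put
\[
N_n:=\Ker(\ad u)^{n+1},\qquad N(u):=\bigcup_{n\ge0}N_n,\qquad I_n:=(\ad u)^nN_n .
\]
Then $C:=N_0$ is the centralizer of $u$, the $I_n$ are ideals of $C$, and the graded algebra $G(u):=\bigoplus N_n/N_{n-1}$ is commutative. We assume throughout that
\begin{equation}\label{nontriv}
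N(u)\ne C .
\end{equation}
We will $(a)$ show that $G(u)$ need not be finitely generated, $(b)$ determine how the ideals $I_n$ behave for large $n$, and $(c)$ prove that $N(u)$ is always finitely generated and Noetherian.

The first motivation is the list of six problems that ends Dixmier's paper \cite{D}. Problem~1 is the Dixmier conjecture, a proof of which has been announced in \cite{Z}. Problem~2 is a classification problem. Problems 3 and 6 were solved by Joseph \cite{J}. The remaining two concern the objects above:
\begin{itemize}
\item[] \emph{Problem 4.} Is $G(u)$ finitely generated?
\item[] \emph{Problem 5.} Is $I_{n+1}=I_1I_n$ for all large $n$?
\end{itemize}
Bavula \cite{B} computed $N(u)$ for the elements $u$ that are homogeneous in the grading $\deg x=1$, $\deg\partial=-1$. He found that Problem~5 has a negative answer, and that Problem~4 has a positive answer for all homogeneous $u$. To our knowledge, Problem~4 has remained open in general. Theorem~\ref{counter} answers it in the negative. Theorems~\ref{period} and \ref{noeth} give $(b)$ and $(c)$, with no homogeneity assumption on $u$.

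Second, there is a parallel with differential operators on a singular affine curve. Smith and Stafford \cite{SS} proved that these form a finitely generated Noetherian algebra, whose graded algebra is finitely generated exactly when the normalization map is injective. That algebra stabilizes a lattice in the trivial connection of rank one. We show that $N(u)$ stabilizes a lattice in a connection of higher rank (Theorem~\ref{lattice}), and we deal with arbitrary singularities of such connections, including irregular ones. In our counterexample the underlying curve is the affine line, so the failure is not caused by singularities of the curve.

Finally, our method bears some resemblance to the computation of the Picard group of a quantum torus by Berest, Ramadoss and Tang \cite{BRT}. They realize an endomorphism ring as the stabilizer of a fractional ideal in a principal ideal domain of operators, and control it through leading coefficients, following \cite{BW}. They then note that its elements must preserve a \emph{second} representative of the ideal class, and extract the resulting constraints from Laurent expansions and finite-dimensional linear data. Here the $I_n$ are ideals of leading coefficients, and the second representative has two analogues. In the counterexample, a hidden symmetry forces $N(u)$ to stabilize two different fractional ideals of $A$, and this destroys finite generation. In the general case, Laurent expansions produce a second $N(u)$-stable lattice whose stabilizer we can control. The passage from ideals to subspaces is in the spirit of \cite{CH}, and Lemma~\ref{equil} imitates the equilibrium measure of non-archimedean potential theory \cite{Ru}.

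Section~\ref{S2} attaches a lattice to $u$, and Section~\ref{S3} contains the counterexample. In Section~\ref{S4} we deduce the general theorems from one proposition on lattices, which is proved in Section~\ref{S5}. Section~\ref{S6} compares our results with the case of curves.

\section{The Lattice Attached to $u$}\label{S2}

The algebra $C$ is commutative and finitely generated as a $\C[u]$-module (see \cite{A} and \cite{D}, Th\'eor\`eme~4.2). Let $K=\C(u)C$ be its field of fractions and $\tilde C$ its normalization. We write $N=N(u)$ and work inside the quotient skew field of $A$. The first lemma is standard.

\begin{lemma}\label{ore}
The set $R:=\C(u)N$ is a ring. It contains an element $t$ with $[t,u]=1$, and $R=\bigoplus_{n\ge0}Kt^n$ with $[t,a]=da/du$ for $a\in K$. Moreover, $N=R\cap A$, and $N_n$ consists of the elements of $N$ of order at most $n$ in $t$.
\end{lemma}

\begin{proof}
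If $0\ne g\in\C[u]$ and $P\in N_n$, then $(\ad g)^{n+1}P=0$. Expanding this identity gives
\begin{equation}\label{oreeq}
g^{n+1}P\in Ng,\qquad Pg^{n+1}\in gN .
\end{equation}
So $\C[u]\setminus\{0\}$ is an Ore set in $N$, and $R$ is the localization. The derivation $\ad u$ is locally nilpotent on $R$ with kernel $K$; in particular, $N=R\cap A$.

By \eqref{nontriv} there is $P_1\in N_1\setminus C$. Put $t:=[P_1,u]^{-1}P_1$. Then $[t,u]=1$, and the Jacobi identity gives $[t,K]\subseteq K$. The remaining claims follow by induction from $(\ad u)^n(at^n)=(-1)^nn!\,a$.
\end{proof}

For a subspace $U\subseteq R$, let $I_n(U)\subseteq K$ be the set of coefficients of $t^n$ in the elements of $U$ of order at most $n$. Write $\gr U:=\bigoplus I_n(U)\xi^n\subseteq K[\xi]$. By Lemma~\ref{ore},
\[
I_n=I_n(N),\qquad G(u)\cong\gr N .
\]

Let $V\neq0$ be a left $R$-module of finite dimension over $K$. A \emph{lattice} in $V$ is a finitely generated $C$-submodule $M$ that spans $V$. Its stabilizer is
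\[
\DD(M):=\{P\in R:\ PM\subseteq M\}.
\]
A lattice has finite codimension in any lattice containing it.

After applying a linear automorphism of $A$, we may assume that $u$ has order $d\ge1$ in $\partial$ and constant leading coefficient. The elements $u^i\partial^j$ with $i\ge0$ and $0\le j<d$ then form a basis of $A$ as a right $\C[x]$-module. Put
\[
T:=\C(u)A,\qquad V:=T/Tx,\qquad L:=A/Ax .
\]
Then $L$ is free of rank $d$ over $\C[u]$, and $V=\C(u)\otimes_{\C[u]}L$. Since $RT=T$, the space $V$ is a left $R$-module, and $L$ is a lattice in it.

\begin{theorem}\label{lattice}
With this notation, $N(u)=\DD(L)$.
\end{theorem}

\begin{proof}
Clearly $N\subseteq\DD(L)$. Let $P=g^{-1}P'\in\DD(L)$, with $g\in\C[u]$ and $P'\in N$. Then $P'A\subseteq gA+Ax$. The right $A$-module $X:=A/gA$ is free over $\C[x]$, and the image $Y$ of $P'A$ in $X$ is a submodule contained in $Xx$.

Suppose that $Y\subseteq Xx^k$ with $k\ge1$, and let $y=zx^k\in Y$. Then
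\[
y\partial=z\partial x^k-kzx^{k-1}\in Xx^k .
\]
Hence $zx^{k-1}\in Xx^k$ and $y\in Xx^{k+1}$. By induction, $Y\subseteq\bigcap_kXx^k=0$. Thus $P'\in gA$, and $P\in R\cap A=N$.
\end{proof}

\section{A Counterexample}\label{S3}

For $\lambda\in\C$, put
\[
\phi:=1-x^2,\qquad \delta:=\phi\partial+\lambda,\qquad u_\lambda:=\phi(\delta-x)\delta .
\]
Explicitly, $u_\lambda=\phi^3\partial^2+(2\lambda-3x)\phi^2\partial+\lambda(\lambda-x)\phi$. In this section we write $u=u_\lambda$. We use only Lemma~\ref{ore}, so $u$ need not be normalized.

Let $h:=x\delta\in A$ and $s:=x^2/\phi$. From $[\delta,x]=\phi$ we get
\[
h(h-1)=x^2(\delta-x)\delta,\qquad [h,s]=2s .
\]
Therefore $u=s^{-1}h(h-1)=(h+1)(h+2)s^{-1}$. It follows that
\begin{equation}\label{powers}
[h,u]=-2u,\qquad u^m=E_m(h)\,s^{-m},\quad\text{where } E_m(z):=\prod_{i=1}^{2m}(z+i).
\end{equation}
In particular $h\in N_1\setminus C$, so \eqref{nontriv} holds.

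\begin{lemma}\label{graded}
We have $C=\C[u]$ and $N=\bigoplus_{m\in\Z}\big(A\cap u^{-m}\C[h]\big)$.
\end{lemma}

\begin{proof}
Suppose $P=a(x)\partial^n+\cdots\in A$ commutes with $u$. The coefficient of $\partial^{n+1}$ in $[u,P]$ gives $2\phi^3a'=na(\phi^3)'$, so $a^2$ is proportional to $\phi^{3n}$. Hence $n$ is even, and subtracting a multiple of $u^{n/2}$ lowers the order of $P$. By induction, $C=\C[u]$.

We may take $t=-\frac12u^{-1}h$, so that $R=\C(u)[h]$. Let $P=\sum_{j\le n}a_j(u)h^j\in N$. Then $u^na_n\in I_n\subseteq\C[u]$, and $u^nP-u^na_nh^n$ is an element of $N$ of smaller order in $t$. By induction, all $a_j$ lie in $\C[u^{\pm1}]$. Finally, $N$ is stable under $\ad h$, which acts on $u^{-m}\C[h]$ by the scalar $2m$.
\end{proof}

\begin{lemma}\label{divis}
Let $m\ge1$ and $\Sigma_m:=\{\pm\lambda-2j:\ 0\le j<m\}$. For $p\in\C[z]$, the element $u^{-m}p(h)$ lies in $A$ if and only if $p$ is divisible by
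\[
p_m(z):=E_m(z)\prod_{c\in\Sigma_m}(z-c).
\]
\end{lemma}

\begin{proof}
By \eqref{powers}, $u^{-m}p(h)=s^mE_m(h)^{-1}p(h)$. Write $p=E_mq+r$ with $\deg r<2m$. If $u^{-m}p(h)\in A$, then $r(h)\in E_m(h)\,\C(x)[\partial]$, and comparing orders in $\partial$ gives $r=0$. So we may assume that $p=E_mq$, and then
\[
u^{-m}p(h)=x^{2m}\phi^{-m}q(h).
\]
As $x$ and $\phi$ are coprime, this lies in $A$ if and only if $q(h)\in\phi^mA$. Equivalently, $q(h)$ maps $\C[x]$ into $\phi^m\C[x]$.

The operator $h=x\phi\partial+\lambda x$ preserves the ideals $(x\mp1)^j\C[x]$, and
\[
h\,(x\mp1)^j\equiv(\pm\lambda-2j)(x\mp1)^j \pmod{(x\mp1)^{j+1}} .
\]
Thus $h$ has distinct eigenvalues on each of the two summands $\C[x]/(x\mp1)^m$ of $\C[x]/(\phi^m)$. So it is diagonalizable on $\C[x]/(\phi^m)$, with spectrum $\Sigma_m$. Hence $q(h)$ acts there by zero exactly when $q$ vanishes on $\Sigma_m$.
\end{proof}

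We can now answer Dixmier's question.

\begin{theorem}\label{counter}
The algebra $G(u_\lambda)$ is finitely generated if and only if $\lambda$ is not a nonzero integer. For $\lambda=1$, we have $I_n=u^{\lfloor 2n/3\rfloor+1}\C[u]$ for all $n\ge1$, so that
\[
G(u_1)\cong\C\oplus\operatorname{span}\{u^a\xi^n:\ n\ge0,\ 3a>2n\}.
\]
\end{theorem}

\begin{proof}
Put $p_0:=1$. Counting the elements of $\Sigma_m$ gives
\[
\deg p_m=\begin{cases}4m,&\lambda\notin\Z,\\ 3m+\min(m,|\lambda|),&\lambda\in\Z.\end{cases}
\]
If $\deg p=n$, then $u^{-m}p(h)$ has order $n$ in $t$, and its leading coefficient is a nonzero scalar multiple of $u^{n-m}$. By Lemmas~\ref{graded} and \ref{divis},
\[
I_n=u^{a_n}\C[u],\qquad a_n=n-\max\{m\ge0:\ \deg p_m\le n\}.
\]
For $\lambda=1$ and $n\ge1$, this gives $a_n=n-\lfloor(n-1)/3\rfloor=\lfloor2n/3\rfloor+1$.

If $\lambda\notin\Z$, then $a_n=\lceil3n/4\rceil$. If $\lambda=0$, then $a_n=\lceil2n/3\rceil$. In both cases $G(u)$ is the semigroup algebra of a closed rational cone, so it is finitely generated.

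If $\lambda$ is a nonzero integer, then $a_n/n>2/3$ for all $n\ge1$, while $a_n/n\to2/3$. A finitely generated $G(u)$ would be generated by finitely many monomials $u^a\xi^n$, and the infimum of $a_n/n$ would be attained. So $G(u)$ is not finitely generated.
\end{proof}

\begin{remark}
The involution $x\mapsto-x$, $\delta\mapsto-\delta$ of $\C(x)[\partial]$ fixes $h$ and $u$, hence all of $N$. For $\lambda\in\Z$, it maps $A$ onto $\kappa^{-\lambda}A\kappa^{\lambda}$, where $\kappa=(1+x)/(1-x)$. So every element of $N$ stabilizes both of the fractional ideals $A$ and $\kappa^{-\lambda}A$, just as in the proof of \cite{BRT}, Theorem~2. The two progressions in $\Sigma_m$ are the conditions that these ideals impose at $x=1$. For $\lambda\ne0$ and large $m$, the progressions overlap without coinciding.
\end{remark}

\section{The Structure of $N(u)$}\label{S4}

We return to an arbitrary $u$, with $V$ and $L$ as in Theorem~\ref{lattice}. Below, $\p$ runs over the maximal ideals of $\tilde C$. The following proposition will be proved in Section~\ref{S5}.

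\begin{proposition}\label{key}
There are a lattice $L_+\supseteq L$, an integer $e\ge1$, and numbers $\alpha_\p\in\frac1e\Z_{\ge0}$, almost all zero, with the following property. The algebra $S:=\DD(L_+)$ contains $\DD(L)$, and the ideals $\fb_n:=\prod_\p\p^{\lceil n\alpha_\p\rceil}$ satisfy
\[
I_n(S)\subseteq\fb_n\ \text{ for all } n,\qquad I_e(S)=\fb_e .
\]
\end{proposition}

Put $\fa:=\fb_e$ and $G_0:=C[\fa\xi^e]$. The algebra $G_0$ is finitely generated. Since $\fb_{n+e}=\fa\fb_n$, the algebra $\bigoplus\fb_n\xi^n$ is a finite $G_0$-module, and $\gr S$ lies between the two. Hence $\gr S$ is a finite $G_0$-module, and $S$ is finitely generated and Noetherian. Next, define
\[
J:=\{P\in R:\ PL_+\subseteq L\}.
\]
This is a right ideal of $S$. It is also the kernel of the action of $N=\DD(L)$ on $L_+/L$. Therefore
\begin{equation}\label{fincodim}
J\subseteq N\subseteq S,\qquad \dim_\C N/J<\infty .
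\end{equation}

Our first consequence is the correct form of the recursion in Problem~5.

\begin{theorem}\label{period}
There are an integer $e\ge1$ and a nonzero ideal $\fa$ of $\tilde C$ such that
\[
I_{n+e}=\fa I_n\quad\text{for all sufficiently large } n .
\]
The algebra $G(u)$ is finitely generated if and only if $I_{ke}=\fa^k$ for some $k\ge1$.
\end{theorem}

\begin{proof}
By \eqref{fincodim}, $N=J+N_{n_0}$ for some $n_0$, so $I_n=I_n(J)$ for $n>n_0$. The ideal $\gr J$ of $\gr S$ is a finite graded module over $G_0=C[\fa\xi^e]$. This gives the recursion.

If $I_{ke}=\fa^k$, the recursion shows that $G(u)$ is a finite module over the finitely generated subalgebra $C[I_{ke}\xi^{ke}]$. Conversely, suppose that $G(u)$ is finitely generated. Then $I_{2m}=I_m^2$ for all sufficiently divisible $m$. Taking $m=ke$ large, we get $I_m^2=\fa^kI_m$. Now $I_m=\fa I_{m-e}$ is a nonzero ideal of the Dedekind domain $\tilde C$. Cancelling it gives $I_m=\fa^k$.
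\end{proof}

For $u=u_1$ we have $e=3$, $\fa=(u^2)$ and $I_{3k}=u\fa^k$. To study $N$ itself, we need one more observation.

\begin{lemma}\label{artin}
For any lattice $M$ and any nonzero $g\in\C[u]$, the right $\C[u]$-module $\DD(M)/g\DD(M)$ is Artinian.
\end{lemma}

\begin{proof}
As in \eqref{oreeq}, every element of this module is killed by a power of $g$. Since $g\DD(M)=\{P\in R:PM\subseteq gM\}$, the elements killed by $g$ embed in the finite-dimensional space $\End_\C(M/gM)$. So this is a torsion $\C[u]$-module with finite-dimensional socle, and such a module is Artinian.
\end{proof}

The next proof uses familiar arguments about idealizers (cf.\ \cite{Ro, SS}).

\begin{theorem}\label{noeth}
The algebra $N(u)$ is finitely generated and Noetherian on both sides, and its nonzero two-sided ideals have finite codimension. If $N(u)$ is simple, then $G(u)$ is finitely generated.
\end{theorem}

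\begin{proof}
Choose a nonzero $f\in\C[u]$ with $fL_+\subseteq L$; thus $f\in J$. We first claim that
\begin{equation}\label{kerf}
\dim_\C\{y\in Y:\ yf=0\}<\infty
\end{equation}
for every finitely generated right $S$-module $Y$. Indeed, $S$ is Noetherian, so the submodule generated by these elements is a quotient of some $(S/fS)^k$. By Lemma~\ref{artin}, it is Artinian over $\C[u]$. An Artinian $\C[u]/(f)$-module is finite-dimensional, which proves the claim.

Let $I$ be a right ideal of $N$. Then $IJ$ is the sum of the right ideals $yJ$ of $S$, where $y\in I$. So $IJ=y_1J+\dots+y_kJ$ for some $y_i\in I$, and hence $IJ\subseteq\sum y_iN\subseteq I$. The subspace $I/IJ$ of $S/IJ$ is killed by $f$, so it is finite-dimensional by \eqref{kerf}. Thus $I$ is finitely generated, and $N$ is right Noetherian. The anti-automorphism $*$ of $A$ with $x^*=x$ and $\partial^*=-\partial$ maps $N(u)$ onto $N(u^*)$. So $N$ is also left Noetherian.

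By \eqref{kerf}, $S/SJ$ is finite-dimensional. Choose a finite-dimensional subspace $U\ni1$ that generates the algebra $S$ and satisfies $S=U+SJ$. Then choose finite-dimensional subspaces $U'\subseteq S$ and $Z\subseteq J$ such that
\[
U^2\subseteq U+U'Z,\qquad J=ZS .
\]
Let $N'\subseteq N$ be the subalgebra generated by $ZU$ and $ZU'$.  For $k\ge1$,
\[
ZU^{k+1}\subseteq ZU^k+(ZU')(ZU^{k-1}).
\]
By induction, $ZU^k\subseteq N'$ for all $k$, so $J\subseteq N'$. By \eqref{fincodim}, $N$ is finitely generated.

Now let $I$ be a nonzero two-sided ideal of $N$. Applying $\ad u$ repeatedly, we find a nonzero element of $I\cap C$, and hence a nonzero $g\in I\cap\C[u]$. Then $N/I$ is killed by $g$, and it is Artinian over $\C[u]$ by Lemma~\ref{artin}. So it is finite-dimensional.

Finally, if $N$ is simple, then $J=N$. Thus $1\in J$, so $L_+=L$ and $N=S$. We have seen that $\gr S$ is finitely generated.
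\end{proof}

\section{Formal Connections and Leading Coefficients}\label{S5}

It remains to prove Proposition~\ref{key}. Most of the work is local.

\subsection{Formal connections}
Let $F:=\C((w))$, with valuation $v$, and let $D:=w\,d/dw$. A \emph{formal connection} is a left $F[D]$-module of finite dimension over $F$. A \emph{formal lattice} in it is a $\C$-subspace lying between two $\C[[w]]$-lattices of full rank. In this section, orders and leading coefficients of elements of $F[D]$ are taken with respect to $D$.

An \emph{exponent} is an element $\eta\in\bigcup_r\C[w^{-1/r}]$. Let $r=r(\eta)$ be minimal with $\eta\in\C[w^{-1/r}]$. Then $\eta$ has $r$ Galois conjugates over $F$, and their polar parts are distinct. For $m\ge1$, define
\[
W(\eta,m):=\C((w^{1/r}))[\eps]/(\eps^m),\qquad\text{with $D$ acting as } w\frac{d}{dw}+\eta+\eps .
\]
We use the Levelt--Turrittin theorem in the following form (see \cite{PS}, Chapter~3): \emph{every formal connection is a direct sum of modules $W(\eta,m)$, and the modules $W(\eta,1)$ are simple.} Note that the isomorphism class of $W(\eta,m)$ depends only on $m$ and on the class of $W(\eta,1)$.

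A monic irreducible $P\in F[D]$ has \emph{type} $\eta$ if $F[D]/F[D]P\cong W(\eta,1)$. In that case its order is $r(\eta)$. Every nonzero operator is the product of its leading coefficient and of monic irreducible operators.

Fix $W=W(\eta,m)$. For $s\in\frac1r\Z$, let $W^s$ be the subspace of series involving only the powers $w^j$ with $j\ge s$. For $0\ne P\in F[D]$, expand
\[
P(w,D+\eta)=w^{\sigma}\chi(D)+(\text{terms with higher powers of } w),\qquad 0\ne\chi\in\C[D].
\]
Then $PW^s\subseteq W^{s+\sigma}$, and the induced map on the coefficient of $w^s$ is multiplication by $\chi(s+\eps)$. Write $\sigma_\eta(P):=\sigma$. Let $z_\eta(P)$ be the number of roots of $\chi$ in $\frac1r\Z$, counted with multiplicity. Both $\sigma_\eta$ and $z_\eta$ are additive on products. If $z_\eta(P)=0$, then $P$ is bijective on $W$.

Let $\pol(\rho)\ge0$ denote the order of the pole of a Puiseux series $\rho$. For two exponents, put
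\[
d(\eta,\eta'):=\frac1{r(\eta')}\sum_{\zeta}\pol(\eta-\zeta),
\]
where $\zeta$ runs over the conjugates of $\eta'$. By Galois invariance, $d$ is symmetric and is unchanged when either argument is replaced by a conjugate.

\begin{lemma}\label{irred}
Let $P$ be monic irreducible of type $\eta'$. Then
\[
\sigma_\eta(P)=-r(\eta')\,d(\eta,\eta').
\]
Moreover, $z_\eta(P)=1$ if $P$ has type $\eta$, and $z_\eta(P)=0$ otherwise.
\end{lemma}

\begin{proof}
Over a finite extension of $F$, the module $W(\eta',1)$ splits into modules of rank one indexed by the conjugates $\zeta$ of $\eta'$. Hence $P=\prod_\zeta(D-\rho_\zeta)$ in some order, where $\rho_\zeta$ has the same polar part as $\zeta$. The factor $D-\rho_\zeta$ contributes $-\pol(\eta-\zeta)$ to $\sigma$. It contributes $1$ to $\deg\chi$ if $\pol(\eta-\zeta)=0$, and $0$ otherwise. This proves the formula for $\sigma_\eta(P)$ and shows that $\deg\chi\le1$.

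Let $W=W(\eta,1)$. If $\chi$ has a root $j\in\frac1r\Z$, then $P$ maps $W^{j+1/r}$ onto $W^{j+1/r+\sigma}$, which contains $Pw^j$. Thus $P$ is not injective on $W$. If there is no such root, $P$ is injective on $W$. Since $W$ is simple, $P$ fails to be injective exactly when it has type $\eta$.
\end{proof}

Now fix a nonzero formal connection $\hat V$. Let $W(\eta_1,1),\dots,W(\eta_k,1)$ be its distinct composition factors, and put $r_i:=r(\eta_i)$. Let $m_i$ be maximal such that $W_i:=W(\eta_i,m_i)$ is a summand of $\hat V$. Then $\hat V$ surjects onto each $W_i$, and it embeds in a finite direct sum of copies of the $W_i$. Write $\sigma_i:=\sigma_{\eta_i}$, and set
\[
\nu_i(P):=\sigma_i(P)+\frac{z_{\eta_i}(P)}{r_im_i},\qquad
\Gamma_{ij}:=\frac{\delta_{ij}}{r_i^2m_i}-d(\eta_i,\eta_j).
\]
Each $\nu_i$ is additive on products, and $\nu_i(a)=v(a)$ for $a\in F^*$. By Lemma~\ref{irred}, a monic irreducible $P$ satisfies
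\begin{equation}\label{nuval}
\nu_i(P)=\begin{cases}r_j\Gamma_{ij},&\text{if $P$ has type }\eta_j,\\[2pt]
-r(\eta')\,d(\eta_i,\eta'),&\text{if $P$ has any other type }\eta'.\end{cases}
\end{equation}

\subsection{A lower bound for leading coefficients}

\begin{lemma}\label{equil}
There are positive rational numbers $\mu_1,\dots,\mu_k$ with sum $1$, and a number $\gamma\in\Q$, such that
\[
\sum_j\Gamma_{ij}\mu_j=\gamma\ \text{ for all } i,\qquad
-\sum_i\mu_i\,d(\eta_i,\eta')\le\gamma\ \text{ for all exponents }\eta'.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be any probability vector and $\eta'$ any exponent. Among the conjugates of those $\eta_i$ with $\mu_i>0$, choose $\zeta$ minimizing $\pol(\zeta-\eta')$. Say $\zeta$ is conjugate to $\eta_j$. For any $\zeta'$ in the same set of conjugates, the ultrametric inequality gives $\pol(\zeta'-\zeta)\le\pol(\zeta'-\eta')$. Averaging, we get $d(\eta_i,\eta_j)\le d(\eta_i,\eta')$ whenever $\mu_i>0$. Therefore
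\begin{equation}\label{domin}
-\sum_i\mu_i\,d(\eta_i,\eta')<(\Gamma\mu)_j\quad\text{for some $j$ with }\mu_j>0 .
\end{equation}

Now let $\mu$ minimize the quadratic form $\mu^{\mathsf T}\Gamma\mu$ on the simplex of probability vectors. As $\Gamma$ is symmetric, $(\Gamma\mu)_l\ge(\Gamma\mu)_j$ for all $l$ whenever $\mu_j>0$. If some $\mu_l$ were zero, this would contradict \eqref{domin} with $\eta'=\eta_l$. So all $\mu_l$ are positive, and all $(\Gamma\mu)_l$ are equal.

The conditions $\sum\mu_l=1$ and $(\Gamma\mu)_1=\dots=(\Gamma\mu)_k$ are linear equations over $\Q$. Having a positive real solution, they have a positive rational one. Applying \eqref{domin} to this solution gives the required inequality.
\end{proof}

Fix such $\mu$ and $\gamma$. For a formal lattice $X\subset\hat V$, define
\begin{align*}
X_i&:=\sum_{\psi\in\Hom_{F[D]}(\hat V,W_i)}\psi(X),\\
X_+&:=\{y\in\hat V:\ \psi(y)\in X_i\ \text{ for all $i$ and all }\psi\in\Hom_{F[D]}(\hat V,W_i)\}.
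\end{align*}
The spaces of homomorphisms are finite-dimensional over $\C$. Hence $X_i$ is a formal lattice in $W_i$, and $X_+$ is a formal lattice in $\hat V$ containing $X$. Each $X_i$ is stable under $\eps$, because $\eps$ is an endomorphism of $W_i$. An operator that preserves $X$ preserves all the $X_i$, and an operator that preserves all the $X_i$ preserves $X_+$.

\begin{lemma}\label{lower}
If an operator $P=aD^n+\cdots$ of order $n$ preserves some formal lattice $X\subset\hat V$, then $v(a)\ge-n\gamma$.
\end{lemma}

\begin{proof}
Suppose that a nonzero operator $B$ maps $W_i^s$ into $W_i^{s'}$. Then its polynomial $\chi$ vanishes to order at least $m_i$ at each $j\in\frac1{r_i}\Z$ with $s\le j<s'-\sigma_i(B)$. Hence $\nu_i(B)\ge s'-s$.

Choose $c$ with $W_i^c\subseteq X_i\subseteq W_i^{-c}$. Every power $P^l$ maps $W_i^c$ into $W_i^{-c}$, so $l\,\nu_i(P)\ge-2c$ for all $l\ge1$. Thus $\nu_i(P)\ge0$. Now factor $a^{-1}P$ into monic irreducibles. By \eqref{nuval} and Lemma~\ref{equil},
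\[
0\le\sum_i\mu_i\nu_i(P)\le v(a)+n\gamma .\qedhere
\]
\end{proof}

\subsection{Attaining the bound}
Let $n_1,\dots,n_k\ge0$ be integers. An \emph{operator of class} $(n_j)$ is a product, in any order, of monic irreducibles of which exactly $n_j$ have type $\eta_j$ and none has any other type.

\begin{lemma}\label{move}
For each $i$, let $Y_i\subset W_i$ be an $\eps$-stable formal lattice, and let $s_i\in\frac1{r_i}\Z$.

$(1)$ Suppose $Y_i\supseteq W_i^{s_i}$ with codimension at most $n_i$, for all $i$. Then there is an operator $P$ of class $(n_j)$ with $PY_i\subseteq W_i^{s_i+\sigma_i(P)}$ for all $i$.

$(2)$ Suppose $Y_i\subseteq W_i^{s_i}$ with codimension at most $n_i$, for all $i$. Then there is an operator $P$ of class $(n_j)$ with $PW_i^{s_i-\sigma_i(P)}\subseteq Y_i$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $\sum n_i$. If this sum is zero, take $P=1$. Otherwise fix $j$ with $n_j>0$.

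$(1)$ We choose a nonzero $y\in W_j$ with $\eps y=0$, as follows. If $Y_j=W_j^{s_j}$, any such $y$ will do. If not, take a nonzero class in $Y_j/W_j^{s_j}$ killed by $\eps$, and let $y\in Y_j$ be its representative involving only powers of $w$ below $s_j$. Then $\eps y=0$.

Since $\Ker\eps\cong W(\eta_j,1)$, the annihilator of $y$ is generated by a monic irreducible $P_1$ of type $\eta_j$. The $\eps$-stable formal lattices
\[
Y_i':=P_1Y_i+W_i^{s_i+\sigma_i(P_1)}
\]
contain $W_i^{s_i+\sigma_i(P_1)}$ with codimension at most $n_i-\delta_{ij}$. Induction gives an operator $P_2$ for the $Y_i'$, and we take $P=P_2P_1$.

$(2)$ We choose a nonzero continuous $\C$-linear functional $\ell$ on $W_j$ with $\ell\circ\eps=0$, as follows. If $Y_j=W_j^{s_j}$, any such $\ell$ will do. If not, then $Y_j+\eps W_j^{s_j}\ne W_j^{s_j}$, because $\eps$ is nilpotent. Take a nonzero functional on $W_j^{s_j}$ that vanishes on this subspace, and extend it by zero on the powers of $w$ below $s_j$.

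The continuous dual of $W_j/\eps W_j\cong W(\eta_j,1)$ is a right $F[D]$-module of dimension $r_j$ over $F$. So $\ell\circ P_1=0$ for some monic $P_1$ of order at most $r_j$. Then $P_1$ is not surjective on $W(\eta_j,1)$. By Lemma~\ref{irred}, it has an irreducible factor of type $\eta_j$. That factor has order $r_j$, so it equals $P_1$. The $\eps$-stable formal lattices
\[
Y_i':=\{y\in W_i^{s_i-\sigma_i(P_1)}:\ P_1y\in Y_i\}
\]
have codimension at most $n_i-\delta_{ij}$ in $W_i^{s_i-\sigma_i(P_1)}$, since $P_1W_j\subseteq\Ker\ell$. Induction gives an operator $P_2$ for the $Y_i'$, and we take $P=P_1P_2$.
\end{proof}

\begin{lemma}\label{upper}
Let $X\subset\hat V$ be a formal lattice. For every sufficiently divisible $e\ge1$ and every $a\in F^*$ with $v(a)\ge-e\gamma$, there is an operator $B=aD^e+\cdots$ of order $e$ that preserves $X_+$.
\end{lemma}

\begin{proof}
Choose an integer $c\ge0$ with $W_i^c\subseteq X_i\subseteq W_i^{-c}$ for all $i$. As all $\mu_i$ are positive and rational, every sufficiently divisible $e$ satisfies
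\[
e\gamma\in\Z,\qquad h_i:=\frac{e\mu_i}{r_i^2m_i}\in\Z,\qquad h_i\ge2c .
\]
Put $n_i:=\dim X_i/W_i^{h_i-c}$ and $n_i':=\dim W_i^{-c}/X_i$. Then
\[
n_i+n_i'=r_im_ih_i=e\mu_i/r_i .
\]
Lemma~\ref{move} gives operators $P$ and $P'$, of classes $(n_j)$ and $(n'_j)$, such that
\[
PX_i\subseteq W_i^{h_i-c+\sigma_i(P)},\qquad P'W_i^{-c-\sigma_i(P')}\subseteq X_i .
\]
Their orders add up to $\sum_jr_j(n_j+n_j')=e$. By Lemmas~\ref{irred} and \ref{equil},
\[
\sigma_i(P)+\sigma_i(P')=-e\sum_j\mu_j\,d(\eta_i,\eta_j)=e\gamma-h_i .
\]
Consequently,
\[
aPX_i\subseteq W_i^{h_i-c+\sigma_i(P)-e\gamma}=W_i^{-c-\sigma_i(P')} .
\]
Thus $B:=P'aP$ preserves every $X_i$, and hence $X_+$. It has order $e$ and leading coefficient $a$.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose a nonzero $f\in\C[u]$ such that $C_f=\tilde C_f$ and $tL_f\subseteq L_f$, where the subscript denotes localization at $f$. Let $\Sigma$ be the finite set of maximal ideals of $\tilde C$ that contain $f$.

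For $\p\in\Sigma$, choose a uniformizer $w$, and let $F_\p=\C((w))$ be the completion of $K$ at $\p$. Then
\[
F_\p[t]=F_\p[D],\qquad D=w\,\frac{du}{dw}\,t .
\]
So $V_\p:=F_\p\otimes_KV$ is a formal connection. Let $\gamma_\p$ be its constant from Lemma~\ref{equil}, and put
\[
\alpha_\p:=v\Big(w\frac{du}{dw}\Big)-\gamma_\p\quad\text{for }\p\in\Sigma,\qquad \alpha_\p:=0\quad\text{for }\p\notin\Sigma .
\]
We have $f^l\tilde CL\subseteq L\subseteq\tilde CL$ for some $l$. Hence the closure $X_\p$ of $L$ in $V_\p$ is a formal lattice. Define
\[
L_+:=\{y\in L_f:\ y\in(X_\p)_+\ \text{ for all }\p\in\Sigma\}.
\]
The algebra $\DD(L)$ preserves $L_f$ by \eqref{oreeq}. It preserves each $X_\p$ by continuity, and so it preserves each $(X_\p)_+$. Thus $L_+$ is stable under $\DD(L)$, and in particular under $C$. It contains $L$ and lies in $f^{-l'}\tilde CL$ for some $l'$, so it is a lattice. Put $S:=\DD(L_+)$.

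Let $P=at^n+\cdots\in S$. Applying $(\ad u)^n$ gives $aL_+\subseteq L_+$, so $a\in\tilde C$. For $\p\in\Sigma$, the operator $P$ preserves the closure of $L_+$ in $V_\p$, which is a formal lattice. Its leading coefficient with respect to $D$ is $a\,(w\,du/dw)^{-n}$. Lemma~\ref{lower} therefore gives $v_\p(a)\ge n\alpha_\p$. This proves that $I_n(S)\subseteq\fb_n$.

Now choose $e$ such that Lemma~\ref{upper} applies, and $e\alpha_\p\in\Z$, for all $\p\in\Sigma$. Let $0\ne a\in\fb_e$. For each $\p\in\Sigma$, that lemma gives an operator
\[
at^e+\sum_{j<e}b_{j,\p}\,t^j\in F_\p[t]
\]
preserving $(X_\p)_+$. This property survives sufficiently small changes of the coefficients $b_{j,\p}$. By the Chinese remainder theorem, we can choose $b_j\in\tilde C_f=C_f$ as close as we like to $b_{j,\p}$, for all $\p\in\Sigma$ at once. The operator $at^e+\sum b_jt^j$ then preserves every $(X_\p)_+$. It also preserves $L_f$, since its coefficients lie in $C_f$. So it belongs to $S$.

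Thus $I_e(S)=\fb_e$. As $I_e(S)\subseteq\tilde C$, all the $\alpha_\p$ are nonnegative.
\end{proof}

\section{Appendix: Comparison with Differential Operators on Curves}\label{S6}

Let $X$ be an irreducible affine curve with ring of differential operators $\DD(X)$. The table sets our results beside their counterparts for $\DD(X)$, which are proved in \cite{SS}.

\begin{table}[ht]
\caption{The algebras $\DD(X)$ and $N(u)$}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{|l|X|X|}
\hline
Property & $\DD(X)$ & $N(u)$\\
\hline
Stabilizer of & $\mathcal O(X)\subset\C(X)$ & $A/Ax\subset V$ (Theorem~\ref{lattice})\\
\hline
Finitely generated & Yes & Yes (Theorem~\ref{noeth})\\
\hline
Noetherian & Yes & Yes (Theorem~\ref{noeth})\\
\hline
Proper quotients & Finite-dimensional & Finite-dimensional (Theorem~\ref{noeth})\\
\hline
Graded algebra & Finitely generated if and only if the normalization map is injective & Finitely generated if and only if $I_{ke}=\fa^k$ for some $k\ge1$ (Theorem~\ref{period})\\
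\hline
Smooth base curve & The graded algebra is finitely generated & This can fail even for $C=\C[u]$ (Theorem~\ref{counter})\\
\hline
\end{tabularx}
\end{table}

\end{document}
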